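\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\textbf{Speed and near-critical exponents\\ of random homogeneous systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random homogeneous system combines two independent copies of a random variable by a perturbed maximum with probability $p$, and by a perturbed minimum otherwise. Examples include the resistance and the distance on the series-parallel graph. The critical case $p=1/2$ has recently been understood, while away from it results were available for particular models. We prove that every such system has a deterministic speed for $p\ne1/2$, which settles conjectures of Derrida and of Chen, Duquesne and Shi. We then determine how the speed vanishes as $p\to1/2$. Short-range systems fall into three classes, with exponents $1/2$, $2/3$ and $1$, and long-range systems realize every exponent in $[0,1]$. The main tools are barriers built from the phase plane of a degenerate Fisher-KPP equation, including waves that change sign.
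\end{abstract}

\section{Introduction}
The subject of this paper is the recursive distributional equation
\begin{equation}\label{rde}
X_{n+1}\overset{d}{=}\Phi(X_n,X_n'),\qquad
\Phi(x,y)=\begin{cases}
\max\{x,y\}+g_+(|x-y|)&\text{with probability }p,\\
\min\{x,y\}-g_-(|x-y|)&\text{with probability }1-p.
\end{cases}
\end{equation}
Here $X_n'$ is a copy of $X_n$, the functions $g_\pm$ may be random, and $X_n$, $X_n'$, $(g_+,g_-)$ and the choice of operation are independent. We assume throughout that $X_0$ is bounded and that, for a constant $b>0$, almost surely
\begin{equation}\label{hyp}
g_\pm:[0,\infty)\to[0,b]\quad\text{are nonincreasing and $1$-Lipschitz.}
\end{equation}
This makes $\Phi$ nondecreasing in each variable. We require neither smoothness nor concavity, and lattice models are included.

The results are expressed through $\ep:=2p-1$, $\bar g_\pm:=\EE g_\pm$ and
\[
\alpha_\pm:=\int_0^\infty\bar g_\pm\,ds,\qquad
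\mu_\pm:=\EE\int_0^\infty(sg_\pm+g_\pm^2)\,ds .
\]
When these are finite we put $\sigma:=\alpha_+-\alpha_-$ and $\kappa:=(\mu_++\mu_-)/2$. Note that $\mu_\pm<\infty$ if and only if $\int_0^\infty s\bar g_\pm\,ds<\infty$. The sequence $-X_n$ solves \eqref{rde} with data $(1-p,g_-,g_+)$, so it is enough to treat $p>1/2$.

\subsection{The model}
The series-parallel graph of Hambly and Jordan \cite{HJ} is grown from one edge. At each step every edge is replaced by two edges, in series with probability $p$ and in parallel otherwise. Suppose that an edge of resistance $R$ carries the current $(U/R)^k$ under the voltage $U$. Resistances then combine as $R+R'$ and $(R^{-k}+R'^{-k})^{-1/k}$. Hence the logarithm of the effective resistance solves \eqref{rde} with
\begin{equation}\label{res}
g_+(s)=\log(1+e^{-s}),\qquad g_-(s)=k^{-1}\log(1+e^{-ks}).
\end{equation}
Ohm's law is $k=1$, and $k=\infty$ gives the graph distance. The choice $g_\pm(s)=(1-s)_+$ gives a biased version of the hipster random walk of \cite{hip}.Gurel-Gurevich asked for the long-time behaviour of \eqref{rde} for a general function $g_+=g_-$; see \cite[Section 1.1]{M}. Chen, Duquesne and Shi \cite{CDS} call $e^{X_n}$ a \emph{random homogeneous system}. They also allow perturbations that are not even in $x-y$. Since the two inputs are exchangeable, choosing one of the two branches at random reduces that case to \eqref{rde} without changing the law of $X_n$.

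\subsection{Travelling waves}
Let $f(u):=u(1-u)$. Morfe \cite{M} showed that a slowly varying tail $u=\PP(X_n>x)$ evolves approximately by
\begin{equation}\label{pde}
u_t=\sigma u_x^2+\kappa(|u_x|u_x)_x+\ep f(u).
\end{equation}
We use this equation only as a guide. For $\sigma=0$ it rescales to $u_t=(|u_x|u_x)_x+f(u)$, which is one of the doubly nonlinear Fisher-KPP equations studied by Audrito and V\'azquez \cite{AV}. A decreasing wave of speed $c$ joining $1$ to $0$ is described by its slope $z=-u_x$ as a function of $u$:
\begin{equation}\label{bvp}
(z^2)'+\frac{f(u)}{z}=c,\quad z>0\quad\text{in }(0,1),\qquad z(0^+)=z(1^-)=0 .
\end{equation}
In the variables $(X,Z)$ of \cite{AV} one has $u=X$ and $z=X^{1/2}Z$. We need the following case of \cite[Theorem 2.1]{AV}; see also \cite{EGS}.

\begin{thm}\label{T:AV}
There is $c_*\in(0,\infty)$ such that problem \eqref{bvp} with $c>0$ has a solution if and only if $c\ge c_*$.
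\end{thm}

We also take the main idea from \cite{AV}. Below the critical speed the orbits of the phase plane do not give admissible waves, since they cross the level zero. Their positive parts are nevertheless subsolutions with enough slack to absorb a perturbation of the equation. Together with the admissible waves, they determine the speed of the perturbed problem. In \cite{AV} the perturbation is the curvature of a large sphere. Here it is the nonlocal and discrete nature of \eqref{rde}.

\subsection{Results at the critical point}
Let $p=1/2$. Under moment conditions, $X_n$ is of order $n^{1/2}$ if $\sigma\neq0$ and of order $n^{1/3}$ if $\sigma=0$, with explicit limit laws. This is due to Morfe \cite{M} and, independently in the second case, to Chen, Duquesne and Shi \cite{CDS}. Earlier special cases are in \cite{AC,hip}. These results confirm parts (b) and (c) of Derrida's conjecture \cite[Conjecture 1.12]{CDS}.

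\subsection{Away from the critical point}
Part (a) of that conjecture states that $\EE X_n$ grows at least linearly if $p>1/2$ and $\bar g_+\not\equiv0$. For perturbations that do not decay at infinity, it is conjectured in the introduction of \cite{CDS} that $X_n/n$ has a deterministic positive limit. Morfe \cite[Section 1.5]{M} leaves the case $p\ne1/2$ open and suggests approaching it with the methods of \cite{AV}.

The closest results concern \eqref{res} with $k=1$ or $k=\infty$. For the distance, Chen, Derrida, Duquesne and Shi \cite{CDDS} used barriers to show that the growth exponent of the mean is asymptotic to $\pi\sqrt{(p-1/2)/6}$. Ding, He, Liang and Zheng \cite{DHLZ} proved that the speeds exist for the distance and the resistance, and found the near-critical asymptotics of the resistance. We claim nothing new for these two models. Both have $\sigma\ge0$ and exponentially decaying $g_\pm$. We treat the general class, and find different laws when $\sigma<0$ and when $g_\pm$ decay slowly.

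\section{Preliminaries and main results}
From now on $1/2<p\le1$. The letters $c,C$ denote positive constants, except that $c$ also stands for a wave speed where this is stated.

\paragraph{Tail functions.} A \emph{tail function} is $G(x)=\PP(X>x)$, where $X$ takes values in $[-\infty,\infty)$. We extend $\Phi$ by continuity to inputs equal to $-\infty$, and write $TG$ for the tail of $\Phi(X,X')$. The map $T$ preserves order and commutes with translations. Since the output is at least $\max\{x,y\}$ in the first case of \eqref{rde} and at least $\min\{x,y\}-b$ in the second,
\begin{equation}\label{react}
TG(x-b)\ge\varphi(G(x)),\qquad \varphi(q):=q+\ep q(1-q).
\end{equation}

\paragraph{Construction on the tree.} Attach independent copies of $\Phi$ to the vertices of the binary tree, and place independent copies of $X_0$ at depth $n$. The resulting value at the root is $X_n$, and almost sure statements refer to this construction. The root value is $1$-Lipschitz in the supremum norm of the inputs. Hence we may take $X_0=0$, and then
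\begin{equation}\label{incr}
|X_{n+1}-X_n|\le b .
\end{equation}
We write $H:=\mathbf 1_{(-\infty,0)}$, $G_n:=T^nH$ and $a_n:=\EE X_n$.

\paragraph{Tightness and comparison.} Taking expectations in \eqref{rde} gives
\[
b\ge a_{n+1}-a_n\ge\tfrac\ep2\EE|X_n-X_n'|-b .
\]
This is the argument of Dekking and Host \cite{DH}, and it yields
\begin{equation}\label{tight}
\EE|X_n-a_n|\le 4b/\ep .
\end{equation}

\begin{lem}\label{L:comp}
Let $G\not\equiv0$ be a tail function, $N\ge1$ and $y\in\RR$.

\noindent(i) If $G=0$ near $+\infty$ and $T^NG\ge G(\cdot-y)$, then $\liminf a_n/n\ge y/N$.

\noindent(ii) If $G=1$ near $-\infty$ and $TG\le G(\cdot-y)$, then $\limsup a_n/n\le y$.
\end{lem}
\emph{Proof.} In case (i) a translate of $G$ lies below $H$. By iteration, $\PP(X_{iN}>iy-C)\ge c$ for all $i$. Then \eqref{tight} and Markov's inequality give $a_{iN}\ge iy-C'$, and we conclude by \eqref{incr}. In case (ii) a translate of $G$ lies above $H$, so $\PP(X_n\le ny+C)\ge1/2$, and we argue in the same way. $\Box$

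\subsection{Main results and organization of the paper}
Section \ref{S:ode} contains the ODE analysis. The remaining sections deal with the recursion. In Section \ref{S:speed} we prove that the speed exists.

\begin{thm}\label{T:speed}
Assume \eqref{hyp} and $1/2<p\le1$. There is a number $v=v(p)\in[0,b]$, independent of $X_0$, such that
\[
X_n/n\to v\quad\text{almost surely and in }L^1 ,
\]
and $X_n-\EE X_n$ is bounded in $L^1$. If $\bar g_+\equiv0$, then $v=0$. Otherwise $v\ge c_0\ep$, where $c_0>0$ depends only on the law of $g_+(0)$.
\end{thm}
This proves the two conjectures recalled above. The lower bound is elementary; the substantial point is the existence of the limit.

\medskip
Section \ref{S:bar} turns curves of the phase plane into barriers for $T$. Sections \ref{S:pos} and \ref{S:neg} use them to prove our main result. The laws of $g_\pm$ are fixed, and $\asymp$ means that the ratio stays between two positive constants.

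\begin{thm}\label{T:main}
Assume \eqref{hyp}, $\bar g_+\not\equiv0$ and $\alpha_\pm<\infty$. The following holds as $\ep\to0^+$.

\noindent(i) If $\sigma>0$, then $v\sim\sqrt{\sigma\ep}$.

\noindent(ii) If $\sigma=0$ and $\mu_\pm<\infty$, then $v\sim c_*\kappa^{1/3}\ep^{2/3}$, with $c_*$ as in Theorem \ref{T:AV}.

\noindent(iii) If $\sigma<0$ and $\mu_+<\infty$, then $v\asymp\ep$.

\noindent(iv) If $\sigma<0$ and $\mu_+=\infty$, then
\begin{equation}\label{W}
v\sim W:=\frac1{2\ell}\int_0^{\pi\ell}\bar g_+(s)\sin(s/\ell)\,ds,\qquad \ell:=\sqrt{|\sigma|/\ep}.
\end{equation}
\end{thm}
For example, if $\sigma<0$ and $\bar g_+(s)\sim As^{-\beta}$ with $1<\beta<2$, then
\[
v\sim\frac A2\Big(\int_0^\pi t^{-\beta}\sin t\,dt\Big)\Big(\frac{\ep}{|\sigma|}\Big)^{\beta/2}.
\]

\medskip
Section \ref{S:long} removes the integrability conditions. Part (ii) of the next theorem covers every symmetric model satisfying \eqref{hyp}, which is the setting of Gurel-Gurevich's question.

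\begin{thm}\label{T:long}
Assume \eqref{hyp}.

\noindent(i) As $\ep\to0^+$, $v\to\bar g_+(\infty)$.

\noindent(ii) If $\bar g_+=\bar g_-=:\bar g\not\equiv0$, then $v\asymp\ep\ell_\ep$ as $\ep\to0^+$, where $\ell_\ep$ is the unique positive root of
\[
\ep\ell^3=\int_0^\ell s\,\bar g(s)\,ds .
\]
\end{thm}
If $\bar g(s)\asymp s^{-\beta}$ at infinity, this gives $v\asymp\ep^{\beta/(1+\beta)}$ for $0\le\beta<2$, and $v\asymp\ep^{2/3}|\log\ep|^{1/3}$ for $\beta=2$. Together with Theorem \ref{T:main}, it shows that every exponent in $[0,1]$ occurs.

For \eqref{res} we have $\alpha_+=\pi^2/12$ and $\alpha_-=\pi^2/(12k^2)$. Applying Theorem \ref{T:main} to $X_n$ and $-X_n$, we find that the exponent $2/3$ is peculiar to Ohm's law.

\begin{cor}
Let $v$ be the limit of $n^{-1}\log R_n$ for the series-parallel network \eqref{res}, with $0<k<\infty$ and $k\ne1$. Put $\gamma_k:=\pi\sqrt{|1-k^{-2}|/12}$.

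\noindent(i) If $k>1$, then $v\sim\gamma_k\sqrt\ep$ as $\ep\to0^+$, and $-v\asymp|\ep|$ as $\ep\to0^-$.

\noindent(ii) If $k<1$, then $v\asymp\ep$ as $\ep\to0^+$, and $-v\sim\gamma_k\sqrt{|\ep|}$ as $\ep\to0^-$.
\end{cor}
Section \ref{S:open} lists the questions that remain open.

\section{Phase plane analysis}\label{S:ode}
A \emph{curve} is a function $z\in C^2([u_-,u_+])$ that is positive in $(u_-,u_+)$ and vanishes at both ends. It is an \emph{upper curve} if $u_-=0$ and $u_+>1$, and a \emph{lower curve} if $u_-<0<u_+<1$. Lower curves play the role of the change-sign waves of \cite{AV}. In the spirit of Hadeler and Rothe \cite{HR}, we consider
\[
S_1[z]:=z+\frac fz,\qquad S_2[z]:=(z^2)'+\frac fz .
\]
These are the velocities of the level $u$ under $u_t=u_x^2+f(u)$ and under $u_t=(|u_x|u_x)_x+f(u)$.

\begin{prop}\label{P:ode}
Let $c_1:=1$, $c_2:=c_*$ and $j\in\{1,2\}$. For every $c>c_j$ there is an upper curve with $S_j[z]\le c$ in $(0,1]$. For every $c\in(0,c_j)$ there is a lower curve with $S_j[z]\ge c$ in $[0,u_+)$.
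\end{prop}
\emph{Proof.} It suffices to construct upper curves on $[0,1]$ with $z(1)>0$, and lower curves on $[0,u_+]$ with $z(0)>0$. They can then be continued smoothly to a zero.

\emph{Step 1. The case $j=1$.} The function $z=u$ has $S_1[z]=1$. For $c<1$, the function $z=c-u$ has $S_1[z]\ge c-u+u=c$ in $[0,c)$.

\emph{Step 2. Lower curves for $j=2$.} Let $0<c<c_*$, $0<\eta<1/4$ and $u_+=1-\eta$. Choose a smooth $\tilde f$ on $[0,u_+]$ such that $0<\tilde f\le f$ in $(0,u_+)$, $\tilde f=f$ in $[0,1-2\eta]$, and $\tilde f=c(u_+-u)+2(u_+-u)^2$ near $u_+$. For $Y=z^3$, the equation $(z^2)'+\tilde f/z=c$ reads
\begin{equation}\label{Y}
Y'=\tfrac32\big(cY^{1/3}-\tilde f\big).
\end{equation}
Near $u_+$ it is solved by $Y=(u_+-u)^3$. Continue this solution to the left. It cannot reach zero in $(0,u_+)$, because there \eqref{Y} would give $Y'<0$, while $Y>0$ to the right of that point. Also $Y'\ge-\frac32f$, so $Y\le1/4$. Thus $Y$ extends to $[0,u_+]$, with a Lipschitz constant independent of $\eta$. Extend $Y$ and $\tilde f$ by zero to $[0,1]$.

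Suppose that $Y(0)=0$ for all $\eta$. As $\eta\to0$, a subsequence converges uniformly to a nonnegative solution of \eqref{Y} with $\tilde f=f$ that vanishes at $0$ and $1$. An interior zero of the limit would be a minimum with $Y'=-\frac32f<0$, which is impossible. So the limit gives a solution of \eqref{bvp}, contradicting Theorem \ref{T:AV}.

Hence $Y(0)>0$ for some $\eta$. Then $z=Y^{1/3}$ is smooth on $[0,u_+]$, and $S_2[z]=c+(f-\tilde f)/z\ge c$.

\emph{Step 3. Upper curves for $j=2$.} Let $c>c_*$, and let $z_*$ solve \eqref{bvp} with speed $c_*$. Choose $\theta,\gamma\in(0,1)$ so that $c':=c_*/\theta+\gamma$ satisfies $2\gamma\le c'\le c-2\gamma$. Put
\[
Z_1(u):=\theta^{-2}z_*(\theta u)^2+\gamma u,\qquad Z_0(u):=u^2/\gamma^2 .
\]
The function $Z_1$ is smooth and positive on $(0,1]$. Since $\theta f(u)\le f(\theta u)$, we have $Z_1'+f/\sqrt{Z_1}\le c'$. In particular $Z_1'\le c'$ and $\gamma u\le Z_1\le c'u$.

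Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[\gamma^3,1]$, with $u|\chi'|\le\gamma/c'$. This is possible because $du/u$ is not integrable at $0$. Let $Z:=\chi Z_1+(1-\chi)Z_0$. On $(0,\gamma^3]$ we have $Z_0\le Z_1$ and $Z_0'\le2\gamma\le c'$. Therefore $Z'\le c'+\gamma$ and $f/\sqrt Z\le\gamma$ there. The function $z=\sqrt Z$ equals $u/\gamma$ near $0$ and satisfies $S_2[z]\le c$ in $(0,1]$. $\Box$

\section{Existence of the speed}\label{S:speed}
As in Weinberger's theory of monotone recursions \cite{W}, we want to iterate a subsolution lying below the stable state $1$. Our datum $H$ takes the value $1$, so we must show that lowering it costs little. The next lemma bounds the cost by one step in every $m$.

\begin{lem}\label{L:switch}
For every $m\ge1$ there is $\delta\in(0,1/4)$ such that every tail function $G$ with $G(-\infty)=1$ satisfies
\[
T^{m+1}\big((1-\delta)G\big)(x-b)\ge(1-\delta)\,T^mG(x)\qquad\text{for all }x.
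\]
\end{lem}
\emph{Proof.} Take a tree of depth $m$ whose leaves have tail $G$, and let $Y$ be the root value. Erase each leaf independently with probability $\delta$, by giving it the value $-\infty$, and let $\hat Y$ be the new root value. Put $q:=\PP(Y>x)$ and $\hat q:=\PP(\hat Y>x)$. By \eqref{react}, it suffices to show that $\varphi(\hat q)\ge(1-\delta)q$. Considering the event that no leaf is erased, we get
\begin{equation}\label{sw1}
\hat q\ge(1-2^m\delta)q .
\end{equation}

\emph{Step 1. A switching estimate.} For $p<1$ and $C_m:=2^m(1-p)^{-2^m}$, we claim that
\begin{equation}\label{sw2}
1-\hat q\le\delta+(1+C_m\delta)(1-q).
\end{equation}
The probability $t$ of the value $-\infty$ becomes $t-\ep t(1-t)\le t$ at the next level. So $\PP(\hat Y=-\infty)\le\delta$.

Fix the erased set $E$ and the configuration $\omega$ of operation types, maximum or minimum. They determine which vertices have a finite value, and we suppose that the root does. Define $\omega'$ by switching to a minimum each finite vertex that has a child of value $-\infty$. Such a vertex is a maximum in $\omega$. Now run the tree with $\omega'$ and no erasure, keeping the same leaves and the same functions $g_\pm$.

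We show by induction from the leaves that no finite vertex increases its value. If both children were finite, this follows from monotonicity. If exactly one was finite, the old value was at least the old value of that child, and the new value is at most the new value of that child. Consequently
\[
\PP(\hat Y\le x\mid E,\omega)\le\PP(Y\le x\mid\omega')\le(1-p)^{-2^m}(1-q).
\]
Since $\hat Y=Y$ when $E=\emptyset$, and $\PP(E\ne\emptyset)\le2^m\delta$, we obtain \eqref{sw2}.

\emph{Step 2. Conclusion.} Let $\delta$ be small in terms of $m$ and $p$. If $\hat q\le1/2$, then \eqref{sw1} gives $\varphi(\hat q)\ge(1+\ep/2)\hat q\ge q$. If $\hat q>1/2$ and $p<1$, then \eqref{sw2} gives
\[
1-\varphi(\hat q)=(1-\hat q)(1-\ep\hat q)\le(1-\ep/2)(1-\hat q)\le\delta+(1-\delta)(1-q),
\]
as required.

Finally let $\hat q>1/2$ and $p=1$. Then $1-\varphi(\hat q)=(1-\hat q)^2$, and $1-\hat q\le1-q+2^m\delta$ by \eqref{sw1}. If $1-q\le2^{m+1}\delta$, the square is at most $9\cdot4^m\delta^2\le\delta$. Otherwise it is at most $\frac34(1-q)$. $\Box$

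\paragraph{Proof of Theorem \ref{T:speed}.}
\emph{Step 1. Convergence.} Let $v:=\limsup a_n/n$. Fix $m$, and take $\delta$ from Lemma \ref{L:switch}. Choose $k$ with $\varphi^{\circ k}(1/2)\ge1-\delta$. We apply \eqref{react} $k$ times and then the lemma $j$ times. With $N:=k+j(m+1)$, this gives
\[
T^N(H/2)\big(x-(j+k)b\big)\ge(1-\delta)G_{jm}(x).
\]
By \eqref{tight}, the right side is at least $9/16$ for $x<a_{jm}-16b/\ep$. Hence Lemma \ref{L:comp}(i), applied to $G=H/2$, yields
\[
\liminf_{n\to\infty}\frac{a_n}n\ge\frac{a_{jm}-16b/\ep-(j+k)b}{k+j(m+1)} .
\]
By \eqref{incr} we can let $j\to\infty$ so that $a_{jm}/(jm)\to v$. The right side then tends to $(mv-b)/(m+1)$. Letting $m\to\infty$, we get $a_n/n\to v$.

Convergence in $L^1$ follows from \eqref{tight}. The same bound and the Borel--Cantelli lemma give almost sure convergence along the squares, and \eqref{incr} fills the gaps.

\emph{Step 2. The lower bound.} Let $q:=\ep/2$, and let $\tilde X_n$ have tail $T^n(qH)$. The map $t\mapsto p(2t-t^2)$ is increasing on $[0,1]$, and is at least $(1+q)t$ on $[0,q]$. Counting only the maximum operations, we see that $u_n:=\PP(\tilde X_n\ge0)\ge q$ for all $n$. Thus $v\ge0$. If $\bar g_+\equiv0$, then $X_n\le0$ and $v=0$.

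Otherwise, choose $h>0$ with $\lambda:=\PP(g_+(0)\ge h)>0$, and let $w_n:=\PP(\tilde X_n\ge h)$. By monotonicity, a maximum operation sends two nonnegative inputs to at least $g_+(0)$. So
\[
w_{n+1}\ge p(2w_n-w_n^2)+p\lambda(u_n-w_n)^2 .
\]
While $w_n\le q$, this gives $w_{n+1}-w_n\ge qw_n+\frac\lambda2(q-w_n)^2\ge\lambda q^2/4$. Once $w_n\ge q$, it remains so. Hence $T^N(qH)\ge qH(\cdot-h)$ for $N:=\lceil8/(\lambda\ep)\rceil$, and Lemma \ref{L:comp}(i) gives $v\ge h\lambda\ep/9$. $\Box$

\section{Waves as barriers for the recursion}\label{S:bar}
A \emph{profile} is a bounded nonincreasing function $\Psi\in C^1(\RR)$ with bounded derivative. It need not take values in $[0,1]$. With $\rho:=-\Psi'$, we set
\begin{gather*}
A_\pm(x):=2\,\EE\int_0^\infty\!\!\int_0^{g_\pm(s)}\rho(x\mp a)\,\rho(x\mp a\mp s)\,da\,ds,\\
\cN\Psi:=\ep f(\Psi)+pA_+-(1-p)A_- .
\end{gather*}
Thus $A_+(x)$ is the expected $\rho\otimes\rho$-measure of the pairs in $(-\infty,x]^2$ that the maximum operation sends above $x$. Likewise, $A_-(x)$ measures the pairs in $(x,\infty)^2$ that the minimum operation sends below $x$.

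The same definitions apply to a Lipschitz tail function $G$. Since $p(2G-G^2)+(1-p)G^2=G+\ep f(G)$, we get, as in \cite{M},
\begin{equation}\label{TG}
TG\ge G+\cN G,\qquad\text{with equality if }G(-\infty)=1 .
\end{equation}
The only omitted term comes from maxima with one input equal to $-\infty$.

\begin{lem}\label{L:bar}
Let $\Psi$ be a profile, $u_\pm:=\Psi(\mp\infty)$ and $w>0$.

\noindent(i) Suppose that $u_-=0$, $u_+>1$, and $\cN\Psi(x)\le\Psi(x-w)-\Psi(x)$ whenever $\Psi(x)<1$. Then $v\le w$.

\noindent(ii) Suppose that $u_-<0<u_+<1$, $w\|\rho\|_\infty\le1-u_+$, and $\cN\Psi(x)\ge\Psi(x-w)-\Psi(x)$ whenever $\Psi(x-w)>0$. Then $v\ge w$.
\end{lem}
\emph{Proof.} (i) Let $G:=\min\{\Psi,1\}$. At a point where $\Psi<1$, the truncation does not increase $A_+$ and does not change $A_-$. So \eqref{TG} gives $TG(x)\le G(x-w)$ if $\Psi(x-w)<1$. At other points this inequality is trivial. Now apply Lemma \ref{L:comp}(ii).

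(ii) Let $G:=\max\{\Psi,0\}$. By Lemma \ref{L:comp}(i), it suffices to prove that $TG(x)\ge\Psi(x)+\cN\Psi(x)$ whenever $\Psi(x-w)>0$. If $\Psi(x)\ge0$, the truncation does not change $A_+(x)$ and does not increase $A_-(x)$, so this follows from \eqref{TG}.

If $\Psi(x)=-\eta<0$, then $\eta\le1-u_+$. The truncation reduces $A_+(x)$ by at most $(u_++\eta)^2-u_+^2\le2\eta$. Hence
\[
TG(x)\ge pA_+(x)-(1+\ep)\eta\ge\Psi(x)+\ep f(\Psi(x))+pA_+(x),
\]
where $A_+$ is computed from $\Psi$. $\Box$

\paragraph{Slowly varying profiles.} Given a curve $z$, let $\psi$ solve $\psi'=-z(\psi)$ and decrease from $u_+$ to $u_-$. The function $r:=z(\psi)$ is positive, bounded and integrable. It satisfies $r'=-z'(\psi)r$, and so
\begin{equation}\label{r}
|r'|+|r''|\le Cr .
\end{equation}
For $\ell\ge1$ put $\Psi(x):=\psi(y)$, where $y=x/\ell$, so that $\rho(x)=r(y)/\ell$. Writing $A_\pm=2\rho V_\pm$, we have
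\begin{equation}\label{V}
\cV:=\frac{\cN\Psi}\rho=\ep\ell\,\frac{f(\Psi)}{z(\Psi)}+(1+\ep)V_+-(1-\ep)V_- .
\end{equation}

\begin{cor}\label{C:bar}
Fix a curve $z$. Let $\ell\ge1$ and $w>0$ depend on $\ep$, with $w/\ell\to0$ as $\ep\to0^+$.

\noindent(i) If $z$ is an upper curve and $\cV\le w$ wherever $\Psi<1$, then $v\le(1+o(1))w$.

\noindent(ii) If $z$ is a lower curve and $\cV\ge w$ wherever $\Psi\ge-\|z\|_\infty w/\ell$, then $v\ge(1-o(1))w$.
\end{cor}
\emph{Proof.} By \eqref{r}, $\Psi(x-w')-\Psi(x)=w'\rho(x)(1+O(w'/\ell))$ uniformly in $x$, for $0<w'\le2w$. Apply Lemma \ref{L:bar} with $w'=(1\pm\eta)w$, for an arbitrary $\eta\in(0,1)$. $\Box$

\section{Near-critical behaviour: case $\sigma\ge0$}\label{S:pos}
\paragraph{Proof of Theorem \ref{T:main}(i) and (ii).}
\emph{Step 1. Expansion of the velocity.} For a fixed curve,
\[
V_\pm=\frac1\ell\,\EE\int_0^\infty\!\!\int_0^{g_\pm(s)}I_\pm\,da\,ds,\qquad
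I_\pm:=\frac{r(y\mp a/\ell)}{r(y)}\;r\Big(y\mp\frac{a+s}\ell\Big).
\]
Put $t:=(b+s)/\ell$. By \eqref{r} and Taylor's formula, uniformly in $y$ and in $0\le a\le b$,
\[
I_\pm=r(y)+O(\min\{1,t\}),\qquad
I_\pm=r(y)\mp\frac{2a+s}\ell\,r'(y)+O(\min\{t,t^2\}).
\]
Note that $\int_0^g(2a+s)\,da=g^2+sg$. Dominated convergence gives, uniformly in $y$ as $\ell\to\infty$,
\begin{align}
V_\pm&=\alpha_\pm r/\ell+o(\ell^{-1})&&\text{if }\alpha_\pm<\infty,\label{e1}\\
V_\pm&=\alpha_\pm r/\ell\mp\mu_\pm r'/\ell^2+o(\ell^{-2})&&\text{if }\mu_\pm<\infty.\label{e2}
\end{align}

\emph{Step 2. Choice of the scale.} In case (i) take $j=1$ and $\ell=\sqrt{\sigma/\ep}$. In case (ii) take $j=2$ and $\ell=(\kappa/\ep)^{1/3}$, and recall that $-2r'=(z^2)'(\psi)$. Inserting \eqref{e1} or \eqref{e2} in \eqref{V}, we obtain in both cases
\[
\cV=\ep\ell\,\big(S_j[z](\Psi)+o(1)\big)\qquad\text{uniformly in }x.
\]
Now take the curves of Proposition \ref{P:ode}. For a lower curve, $S_j[z]$ is continuous at $u=0$, so $S_j[z](\Psi)\ge c-o(1)$ at the levels $\Psi\ge-C\ep$. Corollary \ref{C:bar} gives
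\[
\limsup\frac{v}{\ep\ell}\le c\quad\text{for all }c>c_j,\qquad
\liminf\frac{v}{\ep\ell}\ge c\quad\text{for all }c<c_j .
\]
Thus $v\sim c_j\ep\ell$, which is the assertion. $\Box$

\section{Near-critical behaviour: case $\sigma<0$}\label{S:neg}
In this case the first term of \eqref{pde} opposes the reaction, and the two balance on a stationary profile. The motion comes from the edge of that profile, so the barriers must resolve a second scale.

Let $\tau:=-\sigma>0$, and let $\ell$ and $W$ be as in \eqref{W}. Then $W\le\alpha_+/(2\ell)\to0$. By monotone convergence,
\begin{equation}\label{Wlim}
\frac W\ep\to\frac1{2\tau}\int_0^\infty s\,\bar g_+(s)\,ds\in(0,\infty].
\end{equation}
For $K\in(1/2,2)$ define
\[
Q(d):=K\sin^2\frac d{2\ell}\quad\text{for }0\le d\le\pi\ell,
\]
extended by $0$ on the left and by $K$ on the right. Its derivative is $q(d)=\frac K{2\ell}\sin(d/\ell)\mathbf 1_{[0,\pi\ell]}(d)$, which is $C\ep$-Lipschitz. Moreover,
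\begin{equation}\label{Q}
\tau q^2=\ep\,Q(K-Q),\qquad\int_0^\infty\bar g_+\,q\,ds=KW .
\end{equation}

\begin{lem}\label{L:up}
For every $K\in(1,2)$ there is $C_K$ such that $v\le K^3W+C_K\ep$ for small $\ep$.
\end{lem}
\emph{Proof.} \emph{Step 1. The barrier.} For a large $R$, to be fixed, let $z(u)\ge0$ be defined on $[0,K]$ by
\[
\tau z^2+R\ep z=\ep u(K-u).
\]
This function is smooth, is positive in $(0,K)$, and vanishes at both ends. Differentiation gives $|z'|\le K/R$. With $z_0(u):=\sqrt{\ep u(K-u)/\tau}$, we also have
\[
z\le z_0\le z+R\ep/(2\tau).
\]
Let $\Psi$ solve $\Psi'=-z(\Psi)$ and decrease from $K$ to $0$. Then $\rho=z(\Psi)$ satisfies $|(\log\rho)'|\le K/R$. Since $f(u)\le u(K-u)/K$,
\begin{equation}\label{u1}
\ep f(\Psi)/\rho\le\tau\rho/K+R\ep .
\end{equation}

\emph{Step 2. The nonlocal terms.} Write again $A_\pm=2\rho V_\pm$. Fix $x$, and choose $d\in(0,\pi\ell)$ with $Q(d)=\Psi(x)$. Since $Q'=z_0(Q)$ and $z\le z_0$, we have $\Psi(x-s)\le Q(d+s)$ for $s\ge0$. The function $\bar g_+$ is nonnegative and nonincreasing, and $q(d+s)\le q(d)+q(s)$ for $s\ge0$. Therefore
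\[
\int_0^\infty\bar g_+(s)\rho(x-s)\,ds\le\int_0^\infty\bar g_+(s)q(d+s)\,ds\le\alpha_+z_0(\Psi(x))+KW .
\]
Using the bound on $(\log\rho)'$, we get for every $L>0$
\begin{equation}\label{u2}
V_+\le e^{2Kb/R}\Big(\alpha_+\rho+KW+\frac{\alpha_+R\ep}{2\tau}\Big),\qquad
V_-\ge e^{-K(2b+L)/R}\rho\int_0^L\bar g_-\,ds .
\end{equation}

\emph{Step 3. Conclusion.} Since $\alpha_--\alpha_+>\tau/K$, we can fix first $L$ and then $R$ so that
\[
e^{-K(2b+L)/R}\int_0^L\bar g_-\,ds-e^{2Kb/R}\alpha_+>\frac\tau K,\qquad e^{2Kb/R}<K .
\]
Combine \eqref{u1} and \eqref{u2}. For small $\ep$ the total coefficient of $\rho$ is negative, so $\cN\Psi\le(K^2W+C\ep)\rho$. Take $w:=K(K^2W+C\ep)$, which tends to $0$. For small $\ep$,
\[
\Psi(x-w)-\Psi(x)\ge we^{-Kw/R}\rho(x)\ge w\rho(x)/K ,
\]
and Lemma \ref{L:bar}(i) applies. $\Box$

\begin{lem}\label{L:low}
If $\mu_+=\infty$ and $K\in(1/2,1)$, then $v\ge K^2W$ for small $\ep$.
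\end{lem}
\emph{Proof.} Let $R\ge2$ and $d:=-x$. We use the change-sign profile $\Psi(x):=Q(d)-Q(R)$ and the speed $w:=K^2W$, which is less than $1$ for small $\ep$. The constants $c,C$ below do not depend on $K$, $R$ or $\ep$.

We check the inequality of Lemma \ref{L:bar}(ii). It is only needed for $d\ge R-1$. For $d>\pi\ell+b$ we have $A_\pm=0$ and $\Psi(x-w)=\Psi(x)\in(0,1)$, so it holds there. From now on $R-1\le d\le\pi\ell+b$.

\emph{Step 1. The nonlocal terms.} Let
\[
h(d):=1+\int_0^\infty(\bar g_++\bar g_-)(s)\min\{s,d\}\,ds .
\]
This function does not depend on $\ep$, and $h(d)=o(d)$ as $d\to\infty$. Since $q$ is $C\ep$-Lipschitz and vanishes on $(-\infty,0]$,
\[
|q(d+s)-q(d)-q(s)|+|q(d-s)-q(d)|\le C\ep\min\{s,d\}.
\]
Hence the integrals $U_\pm:=\int_0^\infty\bar g_\pm(s)q(d\pm s)\,ds$ satisfy
\[
U_+=\alpha_+q(d)+KW+O(\ep h(d)),\qquad U_-=\alpha_-q(d)+O(\ep h(d)).
\]
The Lipschitz bound also gives $|A_\pm/2-q(d)U_\pm|\le C\ep(q(d)+U_\pm+\ep)$. Using $q(d)\le C\ep d$ and $p\ge1/2$, we find
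\[
pA_+-(1-p)A_-\ge-\tau q(d)^2+KWq(d)-C\ep^2d\,h(d)-C\ep W .
\]

\emph{Step 2. Conclusion.} By \eqref{Q}, $\ep f(Q)-\tau q^2=(1-K)\ep Q$. We also have
\[
f(\Psi)\ge f(Q(d))-C\ep R^2,\qquad\Psi(x-w)-\Psi(x)\le wq(d)+C\ep W .
\]
By \eqref{Wlim}, $\ep R^2\le W$ when $\ep$ is small in terms of $R$. Therefore
\begin{align*}
\cN\Psi(x)-\big(\Psi(x-w)-\Psi(x)\big)\ge{}&(1-K)\ep Q(d)+K(1-K)Wq(d)\\
&-C\ep^2d\,h(d)-C\ep W .
\end{align*}
In our range $Q(d)\ge c\ep d^2$. So for large $R$, half of the first term on the right absorbs the third term.

It remains to absorb $C\ep W$. If $d\le\pi\ell/2$, then $q(d)\ge c\ep(R-1)$, and the second term does so for large $R$. If $d\ge\pi\ell/2$, then $Q(d)\ge1/4$, and the other half of the first term does so because $W\to0$. Finally $w\|q\|_\infty\to0$, so Lemma \ref{L:bar}(ii) applies. $\Box$

\paragraph{Proof of Theorem \ref{T:main}(iii) and (iv).} If $\mu_+<\infty$, then \eqref{Wlim} and Lemma \ref{L:up} give $v\le C\ep$, while Theorem \ref{T:speed} gives $v\ge c_0\ep$. If $\mu_+=\infty$, then $\ep=o(W)$, and we let $K\to1$ in Lemmas \ref{L:up} and \ref{L:low}. $\Box$

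\section{Models with long-range interaction}\label{S:long}
We return to the slowly varying profiles of Section \ref{S:bar}. For a fixed curve, \eqref{r} gives, with no integrability assumption,
\begin{equation}\label{U}
V_\pm=(1+O(1/\ell))\,U_\pm,\qquad U_\pm:=\int_0^\infty\bar g_\pm(\ell t)\,r(y\mp t)\,dt .
\end{equation}

\paragraph{Proof of Theorem \ref{T:long}(i).} Since $r$ is bounded and integrable, we have uniformly in $y$, as $\ell\to\infty$,
\[
V_+=\bar g_+(\infty)(u_+-\Psi)+o(1),\qquad V_-=\bar g_-(\infty)(\Psi-u_-)+o(1).
\]
Let $\delta\in(0,1/4)$. For the upper curve $z=u(1+\delta-u)$ and $\ell=\ep^{-1/2}$, formula \eqref{V} gives $\cV\le(1+\delta)\bar g_+(\infty)+o(1)$ wherever $\Psi<1$.

For the lower curve $z=(u+\delta)(1-\delta-u)$, take $\ell=\ep^{-2}$. At the levels $\Psi\ge\delta$, $\cV\to\infty$ uniformly. At the levels $-C/\ell\le\Psi\le\delta$, the first term of \eqref{V} is at least $-C'\ep$, so $\cV\ge\bar g_+(\infty)-4\delta b-o(1)$.

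Apply Corollary \ref{C:bar} and let $\delta\to0$. If $\bar g_+(\infty)=0$, the lower bound is just $v\ge0$. $\Box$

\paragraph{Proof of Theorem \ref{T:long}(ii).} Put
\[
J(\ell):=\int_0^\ell s\,\bar g(s)\,ds,\qquad\omega(\ell):=\frac{J(\ell)}{\ell^2}=\int_0^1t\,\bar g(\ell t)\,dt .
\]
The function $\omega$ is positive, continuous and nonincreasing. So the root $\ell_\ep$ of $\ep\ell=\omega(\ell)$ is unique and tends to infinity. If $J(\infty)<\infty$, the assertion follows from Theorem \ref{T:main}(ii). Assume therefore that $J(\infty)=\infty$.

\emph{Step 1. The velocity.} Fix a curve. Splitting the integrals in \eqref{U} at $t=1$, and using $\bar g(\ell)\le2\omega(\ell)$, we find
\[
U_\pm\le\frac C\ell\int_0^\ell\bar g\,ds,\qquad|U_+-U_-|\le C_1\omega(\ell).
\]
For every $L>0$ we have $\int_0^\ell\bar g\,ds\le bL+J(\ell)/L$. Hence $U_\pm/\ell=o(\omega(\ell))$. Since $V_\pm$ are bounded, \eqref{V} becomes
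\begin{equation}\label{Vlong}
\cV=\ep\ell\,\frac{f(\Psi)}{z(\Psi)}+U_+-U_-+o\big(\omega(\ell)+\ep\ell\big).
\end{equation}

\emph{Step 2. The upper bound.} Take $z=u(2-u)$ and $\ell=\ell_\ep$. Then $f/z\le1/2$ in $(0,1]$, so $\cV\le C\ep\ell_\ep$ wherever $\Psi<1$. Corollary \ref{C:bar}(i) gives $v\le C'\ep\ell_\ep$.

\emph{Step 3. The lower bound.} Take $z=(u+\frac14)(\frac34-u)$, and normalize $\psi(0)=1/4$. Then $r$ is even, and $r'<0$ in $(0,\infty)$. The levels $|\Psi|\le1/8$ correspond to a compact set of positive values of $y$. On this set $r(y-t)-r(y+t)$ is nonnegative for all $t\ge0$, and is at least $ct$ for $t\le1$. Thus
\[
U_+-U_-\ge c\,\omega(\ell)\qquad\text{wherever }|\Psi|\le1/8 .
\]
At the levels $\Psi\ge1/8$ we have instead $f/z\ge c$.

Let $\ell=K\ell_\ep$ with $K\ge1$. Since $J$ is nondecreasing and $\omega$ is nonincreasing,
\[
K^{-2}\ep\ell_\ep\le\omega(\ell)\le\ep\ell_\ep .
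\]
Fix $K$ with $cK\ge C_1+2$. By \eqref{Vlong}, $\cV\ge\ep\ell_\ep$ wherever $\Psi\ge1/8$, for small $\ep$. Also $\cV\ge(cK^{-2}-o(1))\ep\ell_\ep$ wherever $-C\ep\le\Psi\le1/8$. Corollary \ref{C:bar}(ii) completes the proof. $\Box$

\section{Comments and open problems}\label{S:open}
\paragraph{The constant in the linear regime.} In Theorem \ref{T:main}(iii) we obtain only the order of $v$. We expect $v/\ep$ to converge, with a limit that depends on the whole laws of $g_\pm$. The reason is that the edge of the barrier in Lemma \ref{L:up} has width of order one, so no local equation should describe it.

\paragraph{Remaining long-range cases.} Theorem \ref{T:long}(ii) also gives only the order of $v$. Moreover, when $\bar g_+\not\equiv\bar g_-$ we have not determined the order in two situations: when one of $\alpha_\pm$ is infinite, and when $\sigma=0$ and $\kappa=\infty$. Theorems \ref{T:speed} and \ref{T:long}(i) do apply there.

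\paragraph{The shape of the front.} We prove that $X_n-\EE X_n$ is tight, but not that it converges in law. Any such statement for the whole class must allow for lattice effects, since $X_n$ may be integer valued.

\paragraph{Systems without monotonicity.} If $g_\pm$ are not $1$-Lipschitz, then $T$ need not preserve order, and our arguments do not apply.

\noindent\textit{Mathematics Subject Classification.} 60K35, 35K57, 35K65, 35C07.

\medskip
\noindent\textit{Keywords and phrases.} Recursive distributional equations, series-parallel graph, Fisher-KPP equation, doubly nonlinear diffusion, critical exponents.

\end{document}
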